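\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf The Decay Rate of Thermal AdS in its Boundary Matrix Dual:\\[2mm]
Monotonicity at Every $N$ and the Exact Large $N$ Prefactor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm
\centerline{\bf Abstract}
\noindent
We study the decay of the confined phase in the $(a,b)$ unitary matrix model matched to charged
AdS$_5$ black holes. We prove that the matching has a unique solution, and that at and above the
Hawking--Page temperature both couplings increase with the chemical potential. This proves, over
the whole parameter range, the enhancement of tunneling previously seen numerically. We then let
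the entire matrix evolve by Langevin dynamics. Its nucleation rate increases with the chemical
potential for every $N\ge2$. At large $N$, away from the Gross--Witten--Wadia point, we determine
the rate up to a factor $1+o(1)$. It is an explicit multiple of $N^{11/12}e^{-I_-}$ if the saddle
is gapped and of $Ne^{-I_-}$ if it is not, where $I_-$ is the action of the small black hole.

\section{Introduction and Summary}

Hawking and Page (HP) found that thermal AdS becomes metastable above a temperature $T_1$, where
a big black hole takes over the canonical ensemble \cite{HP}. A small, unstable black hole sits on
the barrier between the two. In ${\cal N}=4$ Yang--Mills theory on $S^3$ this is the
de-confinement transition \cite{Witten}, and the picture persists at chemical potential $\mu$
below a critical value \cite{CEJM}. Alvarez-Gaum\'e, G\'omez, Liu and Wadia \cite{AGLW} proposed
to describe the strongly coupled theory by a unitary matrix model with two couplings, $a$ and $b$.
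They identified its unstable saddle with the small black hole and obtained a semiclassical decay
rate proportional to $e^{-I_-}$, with $I_-$ the action of that saddle. The couplings have since
been fitted numerically to the black hole actions \cite{Dey,YBM}.

Chandrasekhar, Mukherji, Sahay and Sarkar \cite{CMSS} asked whether this model reproduces the
growth of the bulk decay rate with $\mu$. They treated the Polyakov loop as a particle in the
effective potential, evaluated its kink action numerically along the line $T=T_1(\mu)$, and found
that it decreases. This leaves two questions. The first is whether the enhancement holds at all
temperatures $T\geq T_1$ and all allowed $\mu$. The matching fixes only two critical values of the
potential, so this is not automatic. The second is what the rate of the matrix model itself is.
A reduction to one coordinate is made in \cite{CMSS} and also in the later Fokker--Planck
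treatments of the HP transition, such as \cite{LW}. We will see that the other eigenvalue modes
contribute to the leading prefactor.

We answer both questions. Our results are as follows.
\begin{enumerate}
\item The matching equations have exactly one solution whenever the two black holes exist. For
$0<\mu<\sqrt3/2$ and $T\ge T_1(\mu)$ it satisfies $\partial_\mu a>0$ and $\partial_\mu b>0$. The
bounce action of \cite{CMSS} therefore decreases strictly with $\mu$ at fixed $T$. So does the kink
action along $T=T_1(\mu)$.
\item In the same range, the nucleation rate $\Gamma_N$ of the full $N\times N$ Langevin dynamics,
defined in (\ref{rate}), increases strictly with $\mu$ at fixed $T$. This holds for every $N\ge2$
and every $\mu$-independent mobility.
\item Let $S(\rho)$ be the effective action per $N^2$ of $\rho=|\tr U|/N$, and let $\rho_-$ be the
top of its barrier. Then $N^{-2}\log\Gamma_N\to-S(\rho_-)=-I_-/N^2$, and for $\rho_-\ne1/2$
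\begin{equation}
\Gamma_N=(1+o(1))\,\lambda\,e^{-I_-}\times
\begin{cases}
\sqrt{I_-/\pi}, & \rho_-<\frac12,\\[2mm]
\dfrac{(1-a)\,e^{\zeta'(-1)}\,N^{11/12}}{(2\rho_--1)^{1/8}}
\sqrt{\dfrac{\rho_-}{8\pi(1-\rho_-)^3|S''(\rho_-)|}}, & \rho_->\frac12 .
\end{cases}
\label{main}
\end{equation}
Here $\lambda$ is the unique positive root of the explicit equation (\ref{secular}).
\end{enumerate}

The exponent in (\ref{main}) is the one found in \cite{AGLW}, and the form of the prefactor, a
growth rate times a fluctuation determinant, is Langer's \cite{Langer}. What is new in (\ref{main})
is the growth rate, to which infinitely many modes contribute, and the proof that the formula
gives the true asymptotics. The standard theorem \cite{BEGK} concerns weak noise in fixed
dimension and does not apply, since here the dimension grows with the barrier. Related results in
growing dimension include a Kramers formula for a mean-field model with smooth interaction
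\cite{BM} and the exponential rate of mixing for a spiked matrix model \cite{GGY}. We know of no
earlier sharp formula for a matrix model of de-confinement.

Section two solves the matching problem and proves the first two results. Section three
derives (\ref{main}). In each we begin with the bulk and then turn to the boundary.

\section{Black holes and their matrix dual: dependence on the chemical potential}

We first record the data that the bulk supplies, and then show what they imply for the couplings
and for the decay rate of the matrix model.

\subsection{Bulk}

With unit AdS radius, the Bragg--Williams potential of the Reissner--Nordstr\"om black hole is
\cite{BCMP,CMSS}
\[
{\cal F}(r)=3\eta r^2-4\pi Tr^3+3r^4,\qquad \eta=1-\tfrac43\mu^2,\qquad 0\le\mu<\sqrt3/2 .
\]
For $T>T_0=\sqrt{2\eta}/\pi$ it has critical points $0<r_-<r_+$, with $r_++r_-=\pi T$ and
$r_+r_-=\eta/2$. Since $\pi/2G_5=N^2$, the free energy is $N^2{\cal F}/4$. The two black holes have
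actions $I_\pm=N^2s_\pm$, where
\begin{equation}
s_\pm=\frac{{\cal F}(r_\pm)}{4T}=\frac{r_\pm^3(2r_\mp-r_\pm)}{4T},\qquad
\partial_\mu s_\pm=-\frac{2\mu r_\pm^2}{T}.
\label{spm}
\end{equation}
Here and below $\partial_\mu$ is taken at fixed $T$. In terms of $R=r_+/r_->1$,
\begin{equation}
\frac{s_--s_+}{s_-}=\frac{(R-1)^3(R+1)}{2R-1}.
\label{ratio}
\end{equation}
Thus $s_->\max(0,s_+)$. The HP temperature is $T_1=3\sqrt\eta/2\pi$, and $T\ge T_1$ is equivalent
to $s_+\le0$, that is, to $R\ge2$. At $T=T_1$ one has $s_-=\pi\eta^{3/2}/32$.

For $T\ge T_1$ the bulk tunneling action is $\int\sqrt{2{\cal F}}\,dr$, taken from $0$ to the first
positive zero of ${\cal F}$. It decreases with $\mu$ because $\partial_\mu{\cal F}=-8\mu r^2$.
At $T_1$ it equals $\eta^{3/2}/\sqrt6$ \cite{CMSS}.

\subsection{Boundary}

The matrix model is the measure
\begin{equation}
dM=e^{N^2W(\rho)}\,dU,\qquad W(\rho)=a\rho^2+b\rho^4,\qquad \rho=|\tr U|/N,
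\end{equation}
with $a<1$, $b>0$ and $dU$ the normalized Haar measure on $U(N)$. The large $N$ effective action
for $\rho$ is $N^2S(\rho)$, where \cite{AGLW,GWW}
\begin{equation}
S=J-W,\qquad
J(\rho)=\begin{cases}\rho^2,&\rho\le\frac12,\\ \frac14-\frac12\log[2(1-\rho)],&\rho\ge\frac12.\end{cases}
\end{equation}
The potential $V$ of \cite{CMSS} is $S/2$. The matching prescription is that $S$ have two critical
points $0<\rho_-<\rho_+<1$ with
\begin{equation}
S(\rho_\pm)=s_\pm .
\label{match}
\end{equation}
For $\rho_-\ge1/2$ these are the equations of \cite{Dey,YBM,CMSS}. We also allow $\rho_-<1/2$,
although there the use of supergravity data is an extrapolation \cite{AGLW}.

It is convenient to use $x=\rho^2$, $x_\pm=\rho_\pm^2$ and $j(x)=J(\rho)$. For $x\le1/4$ we have
$j'=1$, and for $x>1/4$
\begin{equation}
j'=\frac1{4\rho(1-\rho)},\qquad j''=\frac{2\rho-1}{8\rho^3(1-\rho)^2},\qquad
j'''=\frac{8\rho^2-9\rho+3}{16\rho^5(1-\rho)^3}>0 .
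\label{jder}
\end{equation}
Hence $G(x)=dS/dx=j'(x)-a-2bx$ is convex and $C^1$, with $G(0)=1-a>0$ and $G\to\infty$ as $x\to1$.
It has two zeros exactly when it is negative somewhere, and they are then simple. When the
couplings vary, the critical values change by
\begin{equation}
d\,S(\rho_\pm)=-x_\pm\,da-x_\pm^2\,db .
\label{env}
\end{equation}

\paragraph{Existence and uniqueness.}
Let $T>T_0$ and $\Delta=s_--s_+>0$. The difference of the two equations (\ref{match}) reads
$\int_0^1\max(-G,0)\,dx=\Delta$. At fixed $a<1$ the integral is continuous in $b$, vanishes at
$b=0$, is strictly increasing once positive, and is unbounded. This fixes a unique $b=b(a)>0$.
Along this curve (\ref{env}) gives
\[
\frac{db}{da}=-\frac1{x_++x_-},\qquad \frac{dS(\rho_-)}{da}=-\frac{x_+x_-}{x_++x_-}<0 .
\]
Since $G$ decreases on $[0,x_-]$, we have $0<S(\rho_-)\le1-a$, which tends to zero as $a\to1$.
On the other hand, $G\ge1-a-2bx$ gives $S(\rho_-)\ge(1-a)^2/4b$, while
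$\Delta\ge-\int_0^{1/4}G\,dx$ gives $b\le16\Delta+4(1-a)$. So $S(\rho_-)\to\infty$ as
$a\to-\infty$. It therefore takes the value $s_-$ exactly once, and (\ref{match}) has a unique
solution. The linear map (\ref{env}) is invertible, so the solution is $C^1$ in $(T,\mu)$.

\paragraph{The couplings increase with $\mu$.}
Put $P=x_+/x_-$. Solving (\ref{env}) with the help of (\ref{spm}), we find
\begin{equation}
\partial_\mu a=\frac{2\mu r_-^2}{T}\,\frac{P^2-R^2}{P\,(x_+-x_-)},\qquad
\partial_\mu b=\frac{2\mu r_-^2}{T}\,\frac{R^2-P}{x_+(x_+-x_-)} .
\label{dadb}
\end{equation}
We now show that
\begin{equation}
R<P<R^2\qquad\text{for } T\ge T_1 .
\label{sandwich}
\end{equation}

For the first inequality let $k=-G'(x_-)>0$. The function $G$ lies above its tangent at $x_-$,
strictly so near $x_+$. Integrating on either side of $x_-$ gives $s_-\ge kx_-^2/2$ and
$\Delta<k(x_+-x_-)^2/2$. By (\ref{ratio}),
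\[
(P-1)^2>\frac{\Delta}{s_-}=(R-1)^2\,\frac{R^2-1}{2R-1}.
\]
The last fraction is at least one exactly when $R\ge2$. Hence $P>R$ for $T\ge T_1$.

For the second, consider $j'''$ in (\ref{jder}) for $\rho\ge1/2$. Its numerator falls from $1/2$ to
$15/32$ at $\rho=9/16$ and then increases. Its denominator rises by the factor
$(5/4)^5(3/4)^3<4/3$ up to $\rho=5/8$ and then decreases. Since
$\frac{15}{16}\cdot\frac34>\frac23$, and $j'''=0$ below $x=1/4$, we have
$j'''(x')\ge\frac23j'''(x)$ whenever $x'\ge x$. The integral formula for a second divided
difference gives
\[
G(x)=(x-x_-)(x-x_+)\,w(x),\qquad
w(x)=\iint j'''\big((1-u_1-u_2)x+u_1x_-+u_2x_+\big)\,du_1du_2,
\]
where the integral is over $u_1,u_2\ge0$, $u_1+u_2\le1$. So $w(x')\ge\frac23w(x)$ for $x'\ge x$.
Integrating $G$ over $[0,x_-]$ and $[x_-,x_+]$ now yields
\[
\frac{\Delta}{s_-}\ge\frac23\,\frac{(P-1)^3}{3P-1}.
\]
The right side increases with $P$. If $P\ge R^2$, then (\ref{ratio}) would give
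$2(R+1)^2(2R-1)\le3(3R^2-1)$, that is, $4R^3-3R^2+1\le0$. This is false for $R\ge1$, so
(\ref{sandwich}) holds. We conclude that
\begin{equation}
\partial_\mu a>0,\qquad\partial_\mu b>0\qquad\text{for } 0<\mu<\sqrt3/2,\quad T\ge T_1(\mu).
\label{mono}
\end{equation}
The condition $T\ge T_1(\mu)$ is preserved when $\mu$ is raised at fixed $T$.

\paragraph{Kinks and bounces.}
The boundary tunneling action of \cite{CMSS} is $S_E=\int\sqrt S\,d\rho$, taken from $0$ to the
first positive zero of $S$. By (\ref{mono}), raising $\mu$ lowers $S(\rho)$ at every $\rho>0$.
So $S_E$ decreases strictly with $\mu$ at every fixed $T\ge T_1$.

Along the line $T=T_1(\mu)$ we have $ds_+=0$ and $ds_-<0$ for $d\mu>0$. By (\ref{env}), the change
of $S$ at fixed $x$ is
\[
dS=\frac{x(x_+-x)}{x_-(x_+-x_-)}\,ds_- .
\]
This is negative on $(0,x_+)$. Its $x$-derivative at $x_+$ is positive, so $x_+$ decreases as well.
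The kink action therefore decreases strictly along the entire line, which proves the trend in
figure 9 of \cite{CMSS}. Both arguments allow any positive, fixed mass function in the kinetic
term.

The agreement between the two kink actions can only be qualitative. At $T_1$,
(\ref{sandwich}) and $\rho_+>1/2$ give $\rho_->1/4$, and concavity gives $S\ge s_-x/x_-$ on
$[0,x_-]$. Hence $\sqrt{s_-}/8\le S_E\le\sqrt{s_-}$. The boundary kink action is thus of order
$\eta^{3/4}$ while the bulk one is of order $\eta^{3/2}$, and their ratio diverges as
$\mu\to\sqrt3/2$. This leads us to a rate defined for the matrix itself.

\paragraph{The rate at finite $N$.}
Give $U(N)$ the metric $\tr(dU\,dU^\dagger)$ and consider the Langevin process with generator
$N^{-1}(\nabla^2+N^2\nabla W\cdot\nabla)$. It is reversible with respect to $M$, and the unit of
time is such that the mean of $\tr U$ relaxes at unit rate when $W=0$. Fix $0<\rho_A<\rho_B<1$, and
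let $A=\{\rho\le\rho_A\}$ and $B=\{\rho\ge\rho_B\}$ be the confined and de-confined regions.
Call a Lipschitz function $h$ admissible if $h=0$ on $A$ and $h=1$ on $B$, and define
\begin{equation}
{\cal E}(h)=\frac1N\int|\nabla h|^2dM,\qquad \cp=\inf_{h\ {\rm admissible}}{\cal E}(h),\qquad
\Gamma_N=\frac{\cp}{M(A)} .
\label{rate}
\end{equation}
This is the standard expression for the number of completed passages from $A$ to $B$ per unit time
spent in $A$ \cite{EV}. It is positive for $N\ge2$, because the group is connected and $A$, $B$
have interior points. Averaging $h$ over conjugation and over the centre does not increase
${\cal E}$, so we may take $h$ invariant under both. In particular $U(N)$ and $SU(N)$ reduce to the
same problem on $SU(N)/\mathbb Z_N$ and have the same $\Gamma_N$.

Let $0\le\mu_1<\mu_2<\sqrt3/2$ and $T\ge T_1(\mu_1)$. By (\ref{mono}), the difference
$\delta W=W_{\mu_2}-W_{\mu_1}$ is strictly increasing in $\rho$. The gradient of an admissible
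function is supported in $\rho\ge\rho_A$, whereas $\rho\le\rho_A$ on $A$. Therefore
\[
\cp_{\mu_2}\ge e^{N^2\delta W(\rho_A)}\cp_{\mu_1},\qquad
M_{\mu_2}(A)<e^{N^2\delta W(\rho_A)}M_{\mu_1}(A),
\]
and so
\begin{equation}
\Gamma_N(T,\mu_2)>\Gamma_N(T,\mu_1)\qquad\text{for every }N\ge2 .
\label{finiteN}
\end{equation}
No semiclassical approximation has been made. The argument is unchanged if $|\nabla h|^2$ is
computed in any other $\mu$-independent Riemannian metric, that is, for any choice of mobility.

\section{Black holes and their matrix dual: the rate at large $N$}

We now fix $\mu$ and any $T>T_0$, take $\rho_A<\rho_-<\rho_B<\rho_+$, and let $N\to\infty$.

\subsection{Bulk}

In gravity the thermal bounce is the small black hole. The expected decay rate of thermal AdS is
proportional to $e^{-I_-}$ \cite{HP,AGLW}, where by (\ref{spm})
\[
I_-=\frac{\pi N^2}{2}\,\frac{r_-^3(\eta-r_-^2)}{\eta+2r_-^2},\qquad
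r_-=\tfrac12\Big(\pi T-\sqrt{\pi^2T^2-2\eta}\Big).
\]
That the matrix model has a saddle with this action is an input, namely (\ref{match}). What has to
be shown is that this saddle controls (\ref{rate}), with no higher obstacle elsewhere in the space
of eigenvalues, and with what prefactor.

\subsection{Boundary}

We first find the unstable mode of the eigenvalue density. A trial function built from it bounds
$\cp$ from above. Moving the eigenvalues along the same mode bounds $\cp$ from below, and the two
bounds agree. The scheme is that of the potential-theoretic approach to metastability
\cite{BEGK}, and the motion of the eigenvalues is the change of variables behind the loop
equations \cite{Joh,BG}.

In terms of the eigenvalues $e^{i\theta_i}$ we have $|\nabla h|^2=\sum_i(\partial_ih)^2$, and $M$
has the density
\[
m(\theta)=\frac{e^{N^2W(\rho)}}{N!\,(2\pi)^N}\prod_{i<k}|e^{i\theta_i}-e^{i\theta_k}|^2 .
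\]
Let $L=N^{-1}\sum_i\delta_{\theta_i}$. For a probability measure $\varsigma$ on the circle put
\[
\Sigma(\varsigma)=-\iint\log|e^{i\theta}-e^{i\theta'}|\,d\varsigma\,d\varsigma,\qquad
\rho(\varsigma)=\Big|\int e^{i\theta}d\varsigma\Big|,\qquad
{\cal S}(\varsigma)=\Sigma(\varsigma)-W(\rho(\varsigma)).
\]

\paragraph{Static input.}
Let $d\PP_g=Z_g^{-1}e^{Ng\,{\rm Re}\tr U}dU$ be the Gross--Witten--Wadia (GWW) measure. We use the
following known facts.

(i) Under Haar measure, $L$ obeys a large deviation principle with speed $N^2$ and convex rate
function $\Sigma$ \cite{HiaiPetz}. The minimum of $\Sigma$ at given $\rho$ is $J(\rho)$. With
$g=J'(\rho)$, it is attained by the density \cite{GWW}
\[
\sigma^g=\frac{1+g\cos\theta}{2\pi}\quad(g\le1),\qquad
\sigma^g=\frac g\pi\cos\frac\theta2\,\Big(\frac1g-\sin^2\frac\theta2\Big)_+^{1/2}\quad(g>1).
\]
On its support this satisfies
\begin{equation}
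{\rm PV}\!\!\int\cot\frac{\theta-\theta'}2\,d\sigma^g(\theta')=g\sin\theta .
\label{saddle}
\end{equation}
Under $\PP_g$, $L\to\sigma^g$ in probability. The maximum of the joint eigenvalue density of
$\PP_g$ is $e^{o(N^2)}$, by the asymptotics of weighted Fekete points \cite{ST}.

(ii) For $g\ne1$ one has $Z_g=(1+o(1))\,{\cal Z}_N\,e^{N^2(g\rho-J(\rho))}$, where \cite{CXZ}
\begin{equation}
{\cal Z}_N=1\quad(g<1),\qquad {\cal Z}_N=e^{\zeta'(-1)}N^{-1/12}(1-1/g)^{-1/8}\quad(g>1).
\label{ZN}
\end{equation}

(iii) For $g\ne1$ and real trigonometric polynomials $f$, the variables $N\int f\,d(L-\sigma^g)$
converge jointly under $\PP_g$ to centred Gaussians. For $g<1$ the variance is
$C(f,f)=\sum_{k\in\mathbb Z}|k||\hat f_k|^2$. For $g>1$ put $\xi=\tan(\theta/2)$, so that the
support is $|\xi|\le\xi_0=(g-1)^{-1/2}$, and expand $f=\sum_k\beta_kT_k(\xi/\xi_0)$ in Chebyshev
polynomials. Then $C(f,f)=\frac14\sum_kk\beta_k^2$.

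For $g>1$, (iii) is the one-cut central limit theorem \cite{Joh,BG}. Indeed, in the variable $\xi$
the model is Hermitian, with the analytic off-critical potential
$\log(1+\xi^2)-g(1-\xi^2)/(1+\xi^2)$, and confining the eigenvalues to a neighbourhood of the
support has exponentially small effect. For $g<1$, (iii) follows from the identity \cite{BO}
\[
\int e^{\sum_i{\cal V}(\theta_i)}dU=e^{\sum_{k\ge1}k|\hat{\cal V}_k|^2}\det(1-{\sf H}{\sf H}^\dagger),\qquad
{\sf H}_{kl}=\big(e^{{\cal V}_--{\cal V}_+}\big)^{\wedge}_{N+k+l+1}\quad(k,l\ge0),
\]
where ${\cal V}$ is real with mean zero and ${\cal V}_\pm$ are its positive and negative frequency
parts. For ${\cal V}=Ng\cos\theta+f-\hat f_0$, shifting the contour by a small $u>0$ bounds the
$n$th Fourier coefficient by a constant times $e^{Ng\sinh u-nu}$. As $g\sinh u<u$, the determinant
tends to one, and the remaining factor is the Gaussian generating function.

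\paragraph{The confined phase.}
Under Haar measure $\EE|\tr U|^{2k}\le k!$, with equality for $k\le N$ \cite{Rains}. So $\tr U$
tends to a standard complex Gaussian, and $\EE\,e^{a'|\tr U|^2}\le1/(1-a')$ for $0\le a'<1$. If
$a+b\eps^2<1$, the weight $e^{N^2W}$ is therefore uniformly integrable on $\{\rho\le\eps\}$. The
rest of $A$ is negligible by (i), since $S>0$ there. Thus
\begin{equation}
M(A)\to\frac1{1-a}.
\label{MA}
\end{equation}

\paragraph{Paths below the barrier, and the exponent.}
Let $(\varsigma_u)_{0\le u\le1}$ be a weakly continuous path of measures with uniformly bounded
densities and ${\cal S}(\varsigma_u)\le s$. Suppose that $\rho(\varsigma_1)>\rho_B$ or
$\rho(\varsigma_1)<\rho_A$, and set $h_*=1$ or $0$ accordingly. We claim that for every $\eps>0$
there is a weak neighbourhood ${\cal U}$ of $\varsigma_0$ such that, for large $N$ and every
invariant admissible $h$,
\begin{equation}
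\int_E|h-h_*|^2d\theta\le e^{N^2(s+\eps)}{\cal E}(h),\qquad
E=\{\theta:\ L\in{\cal U},\ m(\theta)\ge e^{-N^2s}\}.
\label{conn}
\end{equation}

To prove this, work in the convex chamber $-\pi<\theta_1<\dots<\theta_N<\pi$. Factors
$e^{O(N\log N)}$, such as $N!$, will not matter. Choose finitely many measures along the path,
including its ends, with consecutive ones within $\eps'$ in the Wasserstein distance on
$[-\pi,\pi]$. For each, take the cube of side $N^{-2}$ centred on the vector of its
$(i-\frac12)/N$ quantiles. Neighbouring quantiles are at least a constant times $1/N$ apart, so the
logarithmic singularity is uniformly integrable, and $m\ge e^{-N^2(s+o(1))}$ on each cube. On the
last cube $h=h_*$. Put $E$ at the head of this list of sets, with ${\cal U}$ so small that its
members are within $\eps'$ of $\varsigma_0$.

If $\theta\in Q$ and $\theta'\in Q'$ lie in consecutive sets, then
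$N^{-1}\sum_i|\theta_i-\theta_i'|\le2\eps'$. So $W$ varies by $O(\eps')$ on the segment between
them. The Vandermonde factor is log-concave in the chamber. Hence
$m\ge m_0=e^{-N^2(s+\eps/2)}$ on all these segments if $\eps'$ is small. Now integrate
\[
|h(\theta)-h(\theta')|^2\le4\pi^2N\int_0^1|\nabla h|^2\big((1-u)\theta+u\theta'\big)\,du
\]
over $Q\times Q'$. Use the intermediate point as a variable in place of $\theta$ when $u\le1/2$,
and in place of $\theta'$ otherwise. The Jacobian is at least $2^{-N}$, so
\[
\int_Q\int_{Q'}|h(\theta)-h(\theta')|^2d\theta\,d\theta'\le e^{O(N)}\,{\cal E}(h)/m_0 .
\]
The cubes have volume $N^{-2N}$ and their number is independent of $N$. The triangle inequality,
applied to the averages of $h$ over successive cubes, gives (\ref{conn}).

Apply (\ref{conn}) to the path $\sigma^g$ running from $\rho=0$ to $\rho_+$, with $s=s_-+\eps$. The
set $E$ contains the first cube, on which $h=0$, so $\cp\ge N^{-2N}e^{-N^2(s_-+2\eps)}$.
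Conversely, a function of $\rho$ that rises from $0$ to $1$ within $|\rho-\rho_-|\le\eps$ gives, by
(i), the matching upper bound as $\eps\to0$. With (\ref{MA}) we obtain
\begin{equation}
\lim N^{-2}\log\cp=\lim N^{-2}\log\Gamma_N=-s_- .
\label{exponent}
\end{equation}
This includes the case $\rho_-=1/2$, which we exclude from now on.

\paragraph{The neighbourhood of the saddle.}
Set
\[
g=J'(\rho_-)=W'(\rho_-),\qquad\sigma=\sigma^g,\qquad\chi=1/J''(\rho_-),\qquad\gamma=W''(\rho_-).
\]
Then $\gamma\chi-1=\chi|S''(\rho_-)|>0$. To remove the $U(1)$ zero mode, let $\phi=\arg\tr U$ and
$\vartheta_i=\theta_i-\phi$, and let $\ell$ be the empirical measure of the $\vartheta_i$. Note that
$\partial_i\phi=\cos\vartheta_i/(N\rho)$. For an even trigonometric polynomial $f$ put
\[
Y_f=N\int f\,d(\ell-\sigma),\qquad X=Y_{\cos}=N(\rho-\rho_-).
\]
Under $\PP_g$ the variable $N\phi$ is tight by (iii), and $\int f'dL\to0$ by parity. Taylor
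expansion in $\phi$ shows that the $Y_f$ have the same Gaussian limit as in (iii). For $\rho$ near
$\rho_-$ the derivatives $\partial_iY_f$ are bounded, and in probability
\begin{equation}
\frac1N\nabla Y_f\cdot\nabla Y_{\tilde f}\to D(f,\tilde f):=\int f'\tilde f'\,d\sigma .
\label{Dform}
\end{equation}
The average of $e^{Ng\,{\rm Re}\tr U}$ over the phase of $U$ is the Bessel function
$I_0(N^2g\rho)\sim e^{N^2g\rho}/\sqrt{2\pi N^2g\rho}$. Expanding $W$ about $\rho_-$, we may
therefore substitute
\begin{equation}
dM=(1+o(1))\,K_N\,e^{\gamma X^2/2}\,d\PP_g,\qquad K_N={\cal Z}_N\,N\sqrt{2\pi g\rho_-}\;e^{-I_-}
\label{tilt}
\end{equation}
in the integral of any non-negative, phase invariant function supported in a fixed bounded range
of $X$.

\paragraph{The unstable mode.}
We diagonalize $C$ and $D$ together on even functions. Define
\begin{equation}
\begin{array}{llll}
\rho_-<\frac12:\quad&\tau=\sqrt{1-4\rho_-^2},\quad&\omega=\tau,&z=t^2=\dfrac{1-\tau}{1+\tau},\\[3mm]
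\rho_->\frac12:&\tau=\sqrt{2\rho_--1},&\omega=\dfrac{\tau}{1-\rho_-},\quad&z=t^2=\Big(\dfrac{1-\tau}{1+\tau}\Big)^2,
\end{array}
\label{omz}
\end{equation}
with $0<t<1$. Parametrize the support of $\sigma$ by $q\in[0,2\pi]$ through
\[
e^{iq}=\frac{e^{i\theta}+t}{1+te^{i\theta}}\quad(g<1),\qquad \xi=\xi_0\cos\frac q2\quad(g>1).
\]
In the first case $g=2t/(1+t^2)$, and in the second $\omega=2\sqrt{g(g-1)}$. Differentiation gives
$\sigma(\theta)\,|dq/d\theta|=\omega/2\pi$ in both. The functions $f_n=\cos nq$, $n\ge1$, then
satisfy
\begin{equation}
C(f_n,f_k)=\frac n2\,\delta_{nk},\qquad D(f_n,f_k)=n\omega\,C(f_n,f_k).
\label{diag}
\end{equation}
For the first equation, note that when $g<1$ the form $C$ is a multiple of the Dirichlet integral
of the harmonic extension to the disc, and so is M\"obius invariant. When $g>1$ we have
$f_n=T_{2n}(\xi/\xi_0)$.

We also need the pointwise relation
\begin{equation}
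({\cal H}f_n)(\theta):={\rm PV}\!\!\int f_n'(\theta')\cot\frac{\theta-\theta'}2\,d\sigma(\theta')
=n\omega f_n(\theta)+{\rm const}
\label{hilbert}
\end{equation}
on the support. For $g<1$ it holds because $f_n'\sigma=-n\omega\sin(nq)/2\pi$ and $e^{inq}$ is
analytic in the disc. For $g>1$ we have $f_n'\sigma=n\omega\sin(nq)/2\pi$, and it follows from
\[
\cot\frac{\theta-\theta'}2\,d\theta'=2\Big(\frac1{\xi-\xi'}+\frac{\xi'}{1+\xi'^2}\Big)d\xi',\qquad
{\rm PV}\!\!\int_{-\xi_0}^{\xi_0}\frac{\sin nq'}{\xi-\xi'}\,d\xi'=\pi\cos nq .
\]

Summing a geometric series gives $\cos\theta=c_0+\sum_{n\ge1}c_nf_n$ on the support, with
$c_n=(1-t^2)t^{n-1}$ for $g<1$ and $c_n=4\tau(-t)^n$ for $g>1$. In both cases
\[
\tfrac12nc_n^2=\chi\,p_n,\qquad p_n=n(1-z)^2z^{n-1},\qquad\sum_{n\ge1}p_n=1 .
\]
We define $\lambda>0$ by
\begin{equation}
(1-z)^2\sum_{n\ge1}\frac{n^2z^{n-1}}{n+\lambda/\omega}=\frac1{\gamma\chi}
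=\frac{J''(\rho_-)}{2a+12b\rho_-^2}.
\label{secular}
\end{equation}
The left side decreases from $1$ to $0$ as $\lambda$ goes from $0$ to $\infty$, so there is exactly
one root. The unstable mode is
\[
f_*=\sum_{n\ge1}\frac{c_nf_n}{n\omega+\lambda}.
\]
The series converges on the support with all its derivatives. If there is a gap, we extend $f_*$
to a smooth even function on the circle. From (\ref{diag})--(\ref{secular}),
\begin{equation}
D(f_*,\cos)=\frac1\gamma,\qquad D(f_*,\cdot)=C(\cos-\lambda f_*,\cdot),\qquad
{\cal H}f_*=\cos-\lambda f_*+{\rm const}.
\label{mode}
\end{equation}

In the Gaussian expectations below, $(X,Y)$ is the centred pair whose covariance is $C$ evaluated
on $(\cos,\lambda f_*)$. Put $\alpha=\chi-1/\gamma>0$ and $\kappa=\lambda D(f_*,f_*)>0$. Then
(\ref{mode}) gives
\[
\EE X^2=\chi,\qquad\EE XY=\alpha,\qquad\EE Y^2=\alpha-\kappa .
\]
Given $X$, the variable $Y$ has mean $\bar Y=\alpha X/\chi$ and a variance $\kappa_1\ge0$ satisfying
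$\kappa+\kappa_1=\alpha/(\gamma\chi)$. The density of $X$, multiplied by $e^{\gamma X^2/2}$, is
\begin{equation}
(2\pi\chi)^{-1/2}\exp\frac{\bar Y^2}{2(\kappa+\kappa_1)} .
\label{weight}
\end{equation}
Integrating first over $Y$ and then over $X$, we get
\begin{equation}
\EE\,e^{\gamma X^2/2-Y^2/\kappa}=\frac1{\sqrt{\gamma\alpha}},\qquad
\frac12\,\EE\Big[{\bf 1}_{|X|\le1}\,e^{\gamma X^2/2-Y^2/2\kappa}\Big]=\sqrt{\frac{\kappa\gamma}{2\pi\alpha}} .
\label{gauss}
\end{equation}

\paragraph{Upper bound.}
Let $F$ be the distribution function of a centred Gaussian of variance $\kappa$. Let
$0\le\Theta\le1$ be a smooth cutoff with $|\Theta'|\le2$, equal to $1$ on $[-\Lambda,\Lambda]$ and
to $0$ outside $[-\Lambda-1,\Lambda+1]$. For an even trigonometric polynomial $y$, the function
\[
h=\Theta(X)F(Y_y)+(1-\Theta(X))\,{\bf 1}_{X>0}
\]
is admissible for large $N$. Moreover $N^{-1}|\nabla h|^2$ is bounded and is supported in
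$|X|\le\Lambda+1$. By (iii), (\ref{Dform}) and (\ref{tilt}), ${\cal E}(h)/K_N$ converges to a
Gaussian expectation. In that expectation let $y\to\lambda f_*$ in $C^1$, so that
$D(y,y)\to\lambda\kappa$. The triangle inequality gives
\[
\limsup\sqrt{\frac{\cp}{K_N}}\le\Big(\frac\lambda{2\pi}\,\EE\,e^{\gamma X^2/2-Y^2/\kappa}\Big)^{1/2}
+2\Big(\EE\Big[{\bf 1}_{|X|\ge\Lambda}\,e^{\gamma X^2/2}\big(F(Y)-{\bf 1}_{X>0}\big)^2\Big]\Big)^{1/2}.
\]
Now $(F(Y)-{\bf 1}_{X>0})^2\le e^{-Y^2/\kappa}+{\bf 1}_{XY<0}$. The conditional probability of
$XY<0$ is at most $e^{-\bar Y^2/2\kappa_1}$, which is integrable against (\ref{weight}). So the last
term vanishes as $\Lambda\to\infty$, and (\ref{gauss}) gives
\begin{equation}
\limsup\frac{\cp}{K_N}\le\frac{\lambda}{2\pi\sqrt{\gamma\chi-1}} .
\label{upper}
\end{equation}

\paragraph{Lower bound.}
Let $f$ be an even trigonometric polynomial close to $f_*$ in $C^4$, and put $\psi=f'$,
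$d=D(f,f)$ and $\nu=D(f,\cos)>0$. Let $\Phi_u$ be the flow of the vector field
$v_i=\psi(\vartheta_i)$. Direct differentiation gives
\begin{gather*}
N\Xi:=\frac{\nabla\cdot(mv)}m=N^2{\cal A}(\ell)-\frac1\rho\int\psi'\cos\vartheta\,d\ell,\\
{\cal A}(\ell)=\frac12\iint{\cal K}\,d\ell\,d\ell-W'(\rho)\int\psi\sin\vartheta\,d\ell,\qquad
{\cal K}(\theta,\theta')=\big(\psi(\theta)-\psi(\theta')\big)\cot\frac{\theta-\theta'}2 .
\end{gather*}
The kernel ${\cal K}$ is a trigonometric polynomial and $\rho=\int\cos\vartheta\,d\ell$. So
${\cal A}$ is a polynomial in finitely many moments of $\ell$. By (\ref{saddle}),
${\cal A}(\sigma)=0$. The first variation of ${\cal A}$ at $\sigma$ is the even trigonometric
polynomial
\[
y(\theta)=\int{\cal K}(\theta,\theta')\,d\sigma(\theta')-g\,\psi(\theta)\sin\theta+\gamma\nu\cos\theta .
\]
Hence $\Xi-Y_y\to0$ in $\PP_g$-probability. On the support, (\ref{saddle}) gives
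$y=\gamma\nu\cos-{\cal H}f$. By (\ref{mode}), this tends to $\lambda f_*+{\rm const}$ in $C^1$ as
$f\to f_*$. In particular $D(y,f)\to\kappa$, and we may assume $D(y,f)>0$.

Along the flow $\dot\vartheta_i=\psi(\vartheta_i)-\dot\phi$, where
$\dot\phi=\rho^{-1}\int\psi\cos\vartheta\,d\ell$ vanishes on even measures. Thus $|v|^2/N$,
$\dot X/N$ and $\dot{\cal A}$ are weakly continuous functions of $\ell$, independent of $N$, with
values $d$, $\nu$ and $D(y,f)$ at $\sigma$. Also $\dot\Xi/N=\dot{\cal A}+O(N^{-2})$. Fix a small
$\eps>0$ and put $\kappa'=(1-\eps)D(y,f)$. In a small weak neighbourhood ${\cal N}$ of $\sigma$,
and for large $N$,
\begin{equation}
|v|^2\le(1+\eps)Nd,\qquad\dot X\ge(1-\eps)N\nu,\qquad\dot{\cal A}\ge\kappa',\qquad\dot\Xi\ge N\kappa' .
\label{local}
\end{equation}
The velocities are bounded. So there are a small $\delta>0$ and a neighbourhood ${\cal N}'$ of
$\sigma$, independent of $N$, such that orbits starting in
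$\Omega=\{|X|\le1,\ \ell\in{\cal N}'\}$ have $\ell\in{\cal N}$ for $|u|\le2\delta$.

The Jacobian of $\Phi_u$ with respect to $M$ is $w_u=\exp(N\int_0^u\Xi\circ\Phi_{u'}\,du')$. On
$\Omega$ it satisfies $w_u\ge\exp(N\Xi u+N^2\kappa'u^2/2)$ for $|u|\le\delta$. The Cauchy--Schwarz
inequality along an orbit therefore gives
\[
\int_{-\delta}^{\delta}\big((v\cdot\nabla h)^2\circ\Phi_u\big)\,w_u\,du\ \ge\
N\sqrt{\frac{\kappa'}{2\pi}}\;e^{-\Xi^2/2\kappa'}\,\big(h\circ\Phi_\delta-h\circ\Phi_{-\delta}\big)^2 .
\]
Integrate this over $\Omega$ with respect to $M$ and change variables by $\Phi_u$. By the bound on
$\dot X$, a given point lies in $\Phi_u(\Omega)$ for a set of $u\in[-\delta,\delta]$ of length at
most $2/[(1-\eps)N\nu]$. Using also the bound on $|v|^2$, we find
\begin{equation}
{\cal E}(h)\ge\frac{1-\eps}{1+\eps}\,\frac{\nu}{2d}\sqrt{\frac{\kappa'}{2\pi}}
\int_\Omega\big(h\circ\Phi_\delta-h\circ\Phi_{-\delta}\big)^2e^{-\Xi^2/2\kappa'}\,dM .
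\label{flow}
\end{equation}

Take invariant admissible functions $h=h_N$ with ${\cal E}(h)/\cp\to1$. It remains to show that
\begin{equation}
h\circ\Phi_\delta\to1,\qquad h\circ\Phi_{-\delta}\to0\qquad\text{in $\PP_g$-probability on }\Omega .
\label{ends}
\end{equation}
Let $\sigma_u$ be the image of $\sigma$ under the flow of $\psi$ on the circle. It is even and has
bounded density. By Gronwall's inequality, the empirical measure of $\Phi_u\theta$ tends to
$\sigma_u$ in probability. Since $d{\cal S}(\sigma_u)/du=-{\cal A}(\sigma_u)$, (\ref{local}) gives
\[
{\cal S}(\sigma_{\pm\delta})\le s_--\kappa'\delta^2/2,\qquad
0<\rho(\sigma_{-\delta})<\rho_-<\rho(\sigma_\delta)<\rho_+ .
\]
Join $\sigma_\delta$ by a straight line to the GWW density with the same first moment, and then
follow the GWW densities to $\rho_+$. By the convexity of $\Sigma$, and because $S$ decreases on
$(\rho_-,\rho_+)$, we have ${\cal S}\le{\cal S}(\sigma_\delta)$ on this path.

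Apply (\ref{conn}) to it, with $s_--\kappa'\delta^2/2<s<s_-$. By (\ref{exponent}),
$\int_E|h-1|^2d\theta\le e^{-cN^2}$ for some $c>0$. The Lebesgue Jacobian of $\Phi_\delta$ is
$e^{O(N)}$, and the density of $\PP_g$ is at most $e^{o(N^2)}$. So $h\circ\Phi_\delta\to1$ in
probability on the event $\Phi_\delta\theta\in E$.

This event fails on $\Omega$ with vanishing probability. Indeed, the set where the density of
$\PP_g$ is below $e^{-N^{3/2}}$ has probability at most $(2\pi)^Ne^{-N^{3/2}}$. Together with (ii)
and $L\to\sigma$, this shows that $m(\theta)\ge e^{-N^2(s_-+o(1))}$ with probability tending to
one. Since $\Xi$ is tight, the bound on $w_\delta$ then gives
$m(\Phi_\delta\theta)=m(\theta)\,w_\delta\,e^{O(N)}\ge e^{-N^2s}$. The argument for $-\delta$ is
the same, with the path ending at $\rho=0$. This proves (\ref{ends}).

The integrand of (\ref{flow}) is phase invariant, so we may insert (\ref{tilt}) and then use
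(\ref{ends}). Let $N\to\infty$, then $\eps\to0$, and finally $f\to f_*$. In this limit
$\nu\to1/\gamma$, $d\to\kappa/\lambda$, $\kappa'\to\kappa$, and $(X,\Xi)$ tends in law to $(X,Y)$.
By (\ref{gauss}),
\begin{equation}
\liminf\frac{\cp}{K_N}\ge\frac{\lambda}{\gamma\kappa}\sqrt{\frac\kappa{2\pi}}
\sqrt{\frac{\kappa\gamma}{2\pi\alpha}}=\frac{\lambda}{2\pi\sqrt{\gamma\chi-1}} .
\label{lower}
\end{equation}

\paragraph{The rate.}
The bounds (\ref{upper}) and (\ref{lower}) coincide. With (\ref{MA}) and (\ref{tilt}) they give
\begin{equation}
\Gamma_N=(1+o(1))\,(1-a)\,\lambda\,N{\cal Z}_N\sqrt{\frac{g\rho_-}{2\pi(\gamma\chi-1)}}\;e^{-I_-},
\end{equation}
independently of $\rho_A$ and $\rho_B$. For $\rho_-<1/2$ we have $g=2\rho_-$,
$\gamma\chi-1=4b\rho_-^2$ and $s_-=(1-a)^2/4b$. For $\rho_->1/2$ we have $g=1/[2(1-\rho_-)]$ and
$\chi=2(1-\rho_-)^2$. Substituting these values and (\ref{ZN}) proves (\ref{main}).

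Equation (\ref{secular}) shows what a one-coordinate description misses. It says that the average
of $n\omega/(n\omega+\lambda)$ with weights $p_n$ is $1/\gamma\chi$. This function of $n$ is
increasing and strictly concave, and $\sum_nnp_n=(1+z)/(1-z)$. Hence
\[
\frac{1-z}{1+z}\,\lambda_0<\lambda<\lambda_0,\qquad\lambda_0=D(\cos,\cos)\,|S''(\rho_-)| .
\]
Here $\lambda_0$ is the growth rate of a Fokker--Planck equation for $\rho$ alone, with the
diffusion constant that $\rho$ inherits from the matrix. That reduction therefore always
overestimates the rate, even at $N=\infty$.

These results concern the phenomenological model with Langevin dynamics, whose unit of time is not
fixed by the duality. We have not computed the prefactor on the gravity side. A comparison of
(\ref{main}) with a bulk one-loop calculation remains open, as does the prefactor at
$\rho_-=1/2$, where the power of $N$ changes from $11/12$ to $1$.

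\end{document}
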